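\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\re}{Re}

\title{Partial Group Averaging and the Non-Abelian\\ State Hidden Subgroup Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

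\begin{document}
\maketitle

\begin{abstract}
Learning the symmetries of a quantum state underlies tasks such as finding stabilizers, locating unentangled cuts, and deciding state isomorphism. In the state hidden subgroup problem a finite group $G$ acts on an unknown state, and each element either fixes the state or lowers its overlap with itself by at least $\eps$. For abelian groups, access to the preparation circuit and its inverse was recently shown to improve the dependence on the gap from $1/\eps$ to $1/\sqrt{\eps}$. We prove that this quadratic speedup holds for every finite group: $O(\log^{7/4}|G|/\sqrt{\eps})$ queries determine the hidden subgroup, which need not be normal. The dependence on $\eps$ is optimal, and the bound is within a factor $O(\log^{3/4}|G|)$ of the worst-case lower bound. The algorithm averages over a short random product of approximate symmetries and amplifies the part of the state that this average moves. We obtain the same speedup for state isomorphism and for symmetries of unitaries and Hamiltonians.
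\end{abstract}

\section{Introduction}\label{sec:intro}

The cost of learning a property of a quantum state depends on how the state is supplied. Detecting an event of probability $\eps$ takes about $1/\eps$ independent copies, but only about $1/\sqrt{\eps}$ uses of a circuit that prepares the state and can be run backwards \cite{BHMT}. Copies have an advantage of their own: one batch can be reused to test exponentially many hypotheses \cite{EHK,Gao}. In general these two savings cannot be had together.

This paper shows that they can be had together when the hypotheses are \emph{group symmetries}. Let $R$ be a known unitary representation of a finite group $G$, and let $\psi$ be an unknown unit vector. In the \emph{state hidden subgroup problem} (StateHSP) of Bouland, Giurgic\u{a}-Tiron and Wright \cite{BGW}, one must find the subgroup $H\le G$ under the promise
\begin{equation}\label{eq:promise}
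R(h)\psi=\psi\quad (h\in H),\qquad\qquad |\ip{\psi}{R(g)\psi}|\le 1-\eps\quad (g\notin H).
\end{equation}
Liu, Carrasco, Eisert and Bellante \cite{LCEB} introduced the query version, in which the algorithm may apply a unitary $U$ with $U|0\rangle=\psi$, as well as $U^{-1}$. For abelian $G$ they showed that the worst-case query complexity is $\Theta(\log|G/H|/\sqrt{\eps})$, against $\Theta(\log|G/H|/\eps)$ copies. Their work leaves the case of general groups open. There one can use $O(\log|G|/\eps)$ copies, or test elements separately by amplitude amplification at a cost of $|G|^{O(1)}/\sqrt{\eps}$ queries. We know of no earlier bound that is polylogarithmic in $|G|$ and improves on $1/\eps$ for all groups.

The abelian case shows where the difficulty lies. Suppose we know a subgroup $K$ that properly contains $H$. Averaging $R$ over $K$ projects onto the vectors fixed by $K$, and a part of $\psi$ of squared norm at least $\eps/2$ lies outside that subspace. We amplify this part and measure a character. Its kernel cuts $K$ down to a smaller subgroup that still contains $H$. For a general group there is no such measurement, and many copies may have to be measured jointly before anything useful is learned \cite{HMRRS}. What a joint measurement reveals cheaply is which elements \emph{nearly} fix $\psi$. These elements need not form a subgroup, and they may generate all of $G$.

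We make three contributions. First, we replace the average over a subgroup by the average over a random product of $O(\log|G|)$ approximate symmetries, and use it to define an operator that we call a \emph{filter}. A filter has small expectation in $\psi$, yet it retains the information needed to test every remaining candidate. Second, we show how to learn finer and finer filters, and deduce that
\[
O\!\left(\frac{\log^{7/4}|G|}{\sqrt{\eps}}\right)
\]
queries solve StateHSP for every finite group, every representation and every hidden subgroup (Theorem~\ref{thm:main}). Third, we transfer this bound to other symmetry learning problems. The result settles the dependence on $\eps$ up to a polylogarithmic factor in $|G|$. It does not determine the optimal power of $\log|G|$, which lies between $1$ and $7/4$, and it concerns queries rather than running time.

Earlier work on StateHSP has mostly used copies. Fourier sampling solves the abelian case efficiently \cite{BGW,HEC}. Holt and Subramanian \cite{HS} treat normal hidden subgroups and symmetries up to phase, and Epperly, Lee and Surti \cite{ELS} study further non-abelian symmetries. For the ordinary hidden subgroup problem, Ettinger, H{\o}yer and Knill \cite{EHK} showed that polylogarithmically many queries suffice in every finite group. The last step of our algorithm is their sequential test, analyzed with Gao's quantum union bound \cite{Gao,OV}.

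Two other ingredients have close precedents. The greedy construction of a short product follows the cube argument of Babai and Szemer\'edi \cite{BS}, with entropy in place of cardinality. Entropy increments are used in a similar way to control displacements of random walks in \cite{EK,Ozawa}, and related comparisons between Laplacians of group elements appear in work on Cayley sparsifiers \cite{HLMPZ,BKLM}. The noisy threshold measurement of Lemma~\ref{lem:screen} comes from quantum threshold search \cite{AR,BO}. The idea of analyzing such measurements by counting disturbed copies is, as far as we know, due to Chen, O'Donnell, Pelecanos and Wright \cite{COPW}. We claim no novelty for that lemma, but we prove the version that we need.

The rest of Section~\ref{sec:intro} describes some applications and fixes notation. Section~\ref{sec:avg} develops partial averages and filters. Section~\ref{sec:bounds} contains the algorithm and the main theorem, and Section~\ref{sec:related} extends it to related problems. Section~\ref{sec:limits} discusses lower bounds and running time, and Section~\ref{sec:conclusion} concludes. The threshold measurement is analyzed in the appendix.

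\subsection{Applications}

\subsubsection{Symmetries of many-body states}
One may ask which permutations of the qubits, which symmetries of a lattice, or which Clifford operators preserve a given state. The groups involved are typically non-abelian, and the symmetry group is rarely normal. A symmetry that is only weakly broken corresponds to a small gap $\eps$.

\subsubsection{State isomorphism}
Given two states, one may ask whether some group element maps the first to the second. For permutations of qubits this is a quantum analogue of graph isomorphism \cite{LG}.

\subsubsection{Symmetries of dynamics}
Symmetries of a Hamiltonian give conservation laws. If a symmetry is broken by a term of strength $\gamma$, one would like to detect this in evolution time proportional to $1/\gamma$, the Heisenberg scaling, and to do so for all group elements at once.

\subsection{Notation}
Throughout, $G$ is a finite group with $|G|\ge2$, and $R$ is a unitary representation of $G$ on a finite-dimensional space $\cH$. We put
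\[
n=\ln|G|,\qquad m=\lceil 12n\rceil .
\]
The unknown unit vector is $\psi\in\cH$, and $H=\{h\in G:R(h)\psi=\psi\}$ is its stabilizer. A \emph{query} is one use of $U$ or $U^{-1}$, where $U$ is an arbitrary unitary with $U|0\rangle=\psi$. Operations that do not depend on $U$ are free. All implied constants are absolute.

For Hermitian operators, $X\preceq Y$ means that $Y-X$ is positive semidefinite. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. Entropy $\Ent$ and relative entropy $\KL$ use natural logarithms, and $\TV$ is total variation distance. If $W$ is a random element of $G$ with law $\mu$, then $\mu g$ denotes the law of $Wg$.

\section{Approximate Symmetries}\label{sec:avg}

\subsection{Fixed subspaces and group averages}
For $g\in G$ let $\Fix(g)=\{x\in\cH:R(g)x=x\}$, and define
\[
L_g=(I-R(g))^*(I-R(g))=2I-R(g)-R(g)^* .
\]
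Then $0\preceq L_g\preceq 4I$, and the kernel of $L_g$ is $\Fix(g)$. We measure how far $g$ is from being a symmetry by
\[
\Delta(g)=\ip{\psi}{L_g\psi}=\|\psi-R(g)\psi\|^2=2-2\re\ip{\psi}{R(g)\psi}.
\]
For a subgroup $K$, the average $|K|^{-1}\sum_{g\in K}R(g)$ is the orthogonal projection onto the vectors fixed by $K$. It leaves $\psi$ unchanged if $K$ is generated by exact symmetries. The first example below shows that nothing similar holds for approximate symmetries.

\begin{example}\label{ex:running}
We will refer to the following two representations.
\begin{enumerate}
\item \textbf{Dihedral group.} Let $p$ be an odd prime, let $G$ be the symmetry group of a regular $p$-gon inscribed in the unit circle, and let $\psi$ be a vertex. The rotation $s$ by $2\pi/p$ has $\Delta(s)\le4\pi^2/p^2$. Nevertheless, the average over the subgroup generated by $s$ sends $\psi$ to zero.
\item \textbf{Sign changes.} Let $G=\Z_2^k$ act on $\C^k$, with the generator $s_i$ changing the sign of coordinate $i$. The operators $L_{s_i}$ have orthogonal ranges, so none of them is bounded by a multiple of the sum of the others.
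\end{enumerate}
\end{example}

\subsection{Partial averages}
We therefore use each approximate symmetry only once. For a list $S=(s_1,\dots,s_k)$ in $G$, let $\mu_S$ be the law of
\[
W=s_1^{\xi_1}s_2^{\xi_2}\cdots s_k^{\xi_k},
\]
where the $\xi_i$ are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. For the empty list, $W$ is the identity. We call
\begin{equation}\label{eq:partial}
\Ex R(W)=\left(I-\tfrac14L_{s_1}\right)\cdots\left(I-\tfrac14L_{s_k}\right)
\end{equation}
the \emph{partial average} along $S$, and we put $B_S=\sum_{i=1}^kL_{s_i}$. Products such as \eqref{eq:partial} are controlled by the following form of the quantum union bound \cite{Gao,OV}.

\begin{lemma}\label{lem:union}
Let $0\preceq Q_j\preceq I$ for $j=1,\dots,k$, let $x$ be a vector, and let $v=(I-Q_k)\cdots(I-Q_1)x$. Then
\[
\|x\|^2-\|v\|^2\;\le\;2\re\ip{x}{x-v}\;\le\;4\sum_{j=1}^k\ip{x}{Q_jx}.
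\]
\end{lemma}
\begin{proof}
Put $r=\re\ip{x}{x-v}\ge0$ and $q=\sum_j\ip{x}{Q_jx}$. The first inequality is $\|x-v\|^2\ge0$. Let $v_0=x$ and $v_j=(I-Q_j)v_{j-1}$. Since $2Q_j-Q_j^2\succeq Q_j$, we have $\ip{v_{j-1}}{Q_jv_{j-1}}\le\|v_{j-1}\|^2-\|v_j\|^2$. By the Cauchy--Schwarz inequality,
\[
r=\sum_j\re\ip{x}{Q_jv_{j-1}}\le\sqrt{q}\,\sqrt{\|x\|^2-\|v\|^2}\le\sqrt{2qr}.
\]
Hence $r\le2q$.
\end{proof}

\begin{definition}
A list $S$ \emph{covers} $g\in G$ if $\TV(\mu_S,\mu_Sg)\le\frac12$. A list $(s_1,\dots,s_k)$ is \emph{irredundant} if no $s_i$ is covered by $(s_1,\dots,s_{i-1})$.
\end{definition}

Covering depends only on the group, so it can be checked without queries.

\begin{lemma}\label{lem:length}
An irredundant list has at most $m$ entries.
\end{lemma}
\begin{proof}
Suppose that $S$ does not cover $g$, and write $\mu=\mu_S$. Appending $g$ to $S$ gives the law $\mu'=\frac12\mu+\frac14\mu g+\frac14\mu g^{-1}$. Let $a=\TV(\mu,\mu')$ and $b=\TV(\mu g,\mu')$, so that $a+b>\frac12$. Translates of $\mu$ have the same entropy as $\mu$. Together with Pinsker's inequality, this gives
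\begin{align*}
\Ent(\mu')-\Ent(\mu)&=\tfrac12\KL(\mu\|\mu')+\tfrac14\KL(\mu g\|\mu')+\tfrac14\KL(\mu g^{-1}\|\mu')\\
&\ge a^2+\tfrac12b^2\ge\tfrac13(a+b)^2>\tfrac1{12}.
\end{align*}
The entropy starts at $0$ and never exceeds $n$.
\end{proof}

\begin{lemma}\label{lem:dominate}
If $S$ covers $g$, then $L_g\preceq8B_S$.
\end{lemma}
\begin{proof}
Fix $x\in\cH$ and let $\ell(w)=\|x-R(w)x\|$. Since $R$ is unitary, $\ell(g)\le\ell(w)+\ell(wg)$ for every $w\in G$. The weights $c(w)=\min\{\mu_S(w),\mu_S(wg)\}$ sum to $1-\TV(\mu_S,\mu_Sg)\ge\frac12$. Therefore
\[
\tfrac12\ell(g)^2\le\sum_wc(w)\left(2\ell(w)^2+2\ell(wg)^2\right)\le4\,\Ex\,\ell(W)^2 .
\]
By \eqref{eq:partial} and Lemma~\ref{lem:union}, applied to the operators $\frac14L_{s_i}$,
\[
\Ex\,\ell(W)^2=2\re\ip{x}{x-\Ex R(W)x}\le\ip{x}{B_Sx}.
\]
Thus $\ip{x}{L_gx}=\ell(g)^2\le8\ip{x}{B_Sx}$.
\end{proof}

\begin{remark}
Every subset of $G$ thus contains a list $S$ of at most $m$ elements such that $L_g\preceq8B_S$ for all $g$ in the subset. The sign changes of Example~\ref{ex:running} show that order $\log|G|$ elements can be necessary.
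\end{remark}

\subsection{Filters}

\begin{definition}\label{def:filter}
For an operator $D$ with $0\preceq D\preceq I$, define its set of \emph{candidates} by
\[
C(D)=\{g\in G:L_g\preceq16D\}.
\]
For $0<E\le1$, we call $D$ an \emph{$E$-filter} if $\ip{\psi}{D\psi}\le E$ and $H\subseteq C(D)$.
\end{definition}

The identity is a $1$-filter. Finer filters will come from lists. Let $D_S=\min(B_S,I)$ be the operator obtained from $B_S$ by replacing each eigenvalue $\lambda$ with $\min(\lambda,1)$.

\begin{lemma}\label{lem:listfilter}
Suppose that $\sum_{s\in S}\Delta(s)\le E$, and that every $h\in H$ either belongs to $S$ or is covered by an initial segment of $S$. Then $D_S$ is an $E$-filter.
\end{lemma}
\begin{proof}
We have $\ip{\psi}{D_S\psi}\le\ip{\psi}{B_S\psi}\le E$. Let $h\in H$. In both cases $L_h\preceq8B_S$, by Lemma~\ref{lem:dominate}. Write $x\in\cH$ as $x_0+x_1$, where $x_0$ is its component in the eigenspaces of $B_S$ with eigenvalue at most $1$. Then
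\[
\ip{x}{L_hx}\le2\ip{x_0}{L_hx_0}+2\ip{x_1}{L_hx_1}\le16\ip{x_0}{B_Sx_0}+8\|x_1\|^2\le16\ip{x}{D_Sx}.\qedhere
\]
\end{proof}

When $D\psi\ne0$, define the \emph{filtered state}
\[
\sigma_D=\frac{D^{1/2}\psi}{\|D^{1/2}\psi\|}.
\]
The operator $D$ need not commute with $R(H)$, so $\sigma_D$ need not be fixed by $H$. We transport the fixed subspaces instead. Let $P_{D,g}$ be the orthogonal projection onto $D^{1/2}\Fix(g)$. It depends only on $D$ and $R(g)$. The next lemma shows that filtering multiplies the gap of every candidate by a factor of order $1/E$.

\begin{lemma}\label{lem:gap}
Let $D$ be an $E$-filter with $D\psi\ne0$. Then $P_{D,h}\sigma_D=\sigma_D$ for all $h\in H$, and
\[
\ip{\sigma_D}{P_{D,g}\sigma_D}\le1-\frac{\Delta(g)}{16E}\qquad\text{for all }g\in C(D).
\]
\end{lemma}
\begin{proof}
The first claim holds because $\psi\in\Fix(h)$. If $g\in C(D)$ and $y\in\Fix(g)$, then
\[
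\|D^{1/2}\psi-D^{1/2}y\|^2\ge\tfrac1{16}\ip{\psi-y}{L_g(\psi-y)}=\tfrac1{16}\Delta(g).
\]
Since $\|D^{1/2}\psi\|^2\le E$, the squared distance from $\sigma_D$ to the range of $P_{D,g}$ is at least $\Delta(g)/(16E)$.
\end{proof}

\section{Query Bounds}\label{sec:bounds}

The algorithm always holds a classical description of its current operator $D$. All bounds on the number of queries below hold on every run, including runs in which an earlier step has erred.

\subsection{Preparing and measuring filtered states}

We first prepare $\sigma_D$ by amplitude amplification with a random number of iterations \cite{BBHT,BHMT}.

\begin{lemma}\label{lem:prepare}
Given $0\preceq D\preceq I$, $E\in(0,1]$ and an integer $N\ge1$, there is a procedure that makes at most $32N/\sqrt E$ queries and either returns $N$ exact copies of $\sigma_D$ or reports failure. If $\ip{\psi}{D\psi}\ge E/2$, it reports failure with probability at most $e^{-N/4}$.
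\end{lemma}
\begin{proof}
Let $a=\ip{\psi}{D\psi}$. One query followed by a known unitary prepares
\[
|1\rangle\otimes(D/2)^{1/2}\psi+|0\rangle\otimes(I-D/2)^{1/2}\psi .
\]
Define $\beta\in[0,\pi/4]$ by $\sin^2\beta=a/2$, so that $\sin2\beta\ge\sqrt a$. Let $J=\lceil\sqrt{2/E}\,\rceil$. A trial chooses $j$ uniformly from $\{0,\dots,J-1\}$, performs $j$ amplification steps, and measures the first qubit. It uses at most $2J-1\le4/\sqrt E$ queries. The state stays in the plane spanned by the two terms above, so the outcome $1$ leaves exactly $\sigma_D$. If $a\ge E/2$, this outcome has probability
\[
\frac1J\sum_{j=0}^{J-1}\sin^2((2j+1)\beta)=\frac12-\frac{\sin4J\beta}{4J\sin2\beta}\ge\frac14 .
\]
Run $8N$ independent trials, and report failure if fewer than $N$ succeed. The Chernoff bound gives the stated probability.
\end{proof}

Next we must test many candidates on one batch of copies. Some candidates are neither symmetries nor far from being symmetries, and a sharp test of such a candidate could destroy the batch. The following lemma uses a noisy test, whose cost depends mainly on the number of positive answers.

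\begin{lemma}\label{lem:screen}
Let $M,k\ge1$ be integers, let $0<\eta<1$, and put
\[
N=\left\lceil64\sqrt{k/\eta}\,\ln(32M/\eta)\right\rceil .
\]
There is a procedure that holds $N$ copies of an unknown unit vector $\tau$, receives orthogonal projections one at a time, and accepts or rejects each. The projections may depend on earlier answers. Suppose that on every run at most $M$ projections are presented and at most $k$ are accepted. Then, with probability at least $1-\eta$, the procedure accepts every presented $P$ with $P\tau=\tau$ and rejects every presented $P$ with $\ip{\tau}{P\tau}\le\frac12$.
\end{lemma}

\noindent Projections satisfying neither condition may also be presented. We defer the proof to Appendix~\ref{app:screen}.

\subsection{Learning a filter}

\begin{proposition}\label{prop:halve}
Let $0<E\le1$ and $0<\eta<1$. There is a procedure that takes an operator $0\preceq D\preceq I$, makes
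\[
O\!\left(\frac{n^{3/2}\,(n+\ln(1/\eta))}{\sqrt{\eta E}}\right)
\]
queries, and returns an operator $0\preceq D'\preceq I$. If $D$ is an $E$-filter, then $D'$ is an $(E/2)$-filter with probability at least $1-2\eta$.
\end{proposition}
\begin{proof}
Let $N$ be as in Lemma~\ref{lem:screen} with $M=|G|$ and $k=m$, and let $b=24m$. The procedure is as follows.
\begin{enumerate}
\item Use Lemma~\ref{lem:prepare} to request $bN$ copies of $\sigma_D$. If it reports failure, return $D'=D$.
\item Otherwise regard these as $N$ copies of $\tau=\sigma_D^{\otimes b}$, and let $S$ be the empty list.
\item Go through the elements $g\in C(D)$ in any order. If the current list covers $g$, skip it. If not, present $P_{D,g}^{\otimes b}$ to the procedure of Lemma~\ref{lem:screen}, and append $g$ to $S$ if it is accepted.
\item Return $D'=D_S$.
\end{enumerate}
Only the first step makes queries. It makes at most $32bN/\sqrt E$ of them, which is the stated bound.

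Assume that $D$ is an $E$-filter. Returning $D$ in the first step is wrong only if $\ip{\psi}{D\psi}>E/2$. In that case failure is reported with probability at most $e^{-bN/4}\le\eta$.

Suppose now that the copies have been prepared. The list $S$ is irredundant by construction. By Lemma~\ref{lem:length}, at most $m$ projections are accepted on any run, so the conclusion of Lemma~\ref{lem:screen} holds with probability at least $1-\eta$. We work on this event.

Every $h\in H$ lies in $C(D)$, and $P_{D,h}^{\otimes b}\tau=\tau$ by Lemma~\ref{lem:gap}. So $h$ is either covered when its turn comes or appended to $S$. On the other hand, if $g\in C(D)$ has $\Delta(g)>E/(2m)$, then Lemma~\ref{lem:gap} gives
\[
\ip{\tau}{P_{D,g}^{\otimes b}\tau}\le\left(1-\frac1{32m}\right)^{24m}\le e^{-3/4}<\frac12,
\]
and $g$ is not appended. Hence $\sum_{s\in S}\Delta(s)\le m\cdot E/(2m)=E/2$. By Lemma~\ref{lem:listfilter}, $D_S$ is an $(E/2)$-filter.
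\end{proof}

\begin{theorem}\label{thm:filter}
For every $E\in(0,1]$, an $E$-filter can be found with probability at least $5/6$ using $O(n^{5/2}/\sqrt E)$ queries. No promise on $\psi$ is needed.
\end{theorem}
\begin{proof}
Let $t=\lceil\log_2(1/E)\rceil$. Start from $D=I$. For $i=t,t-1,\dots,1$, apply Proposition~\ref{prop:halve} at level $2^{i-t}$ with $\eta=1/(20i^2)$. The result is a $2^{-t}$-filter, and hence an $E$-filter, except with probability at most $\sum_{i\ge1}1/(10i^2)<1/6$. Step $i$ makes $O(n^{5/2}i^2\,2^{(t-i)/2})$ queries. The sum over $i$ is $O(n^{5/2}2^{t/2})$, and $2^t\le2/E$.
\end{proof}

\begin{corollary}\label{cor:nopromise}
For every $\psi$ and every $\eps\in(0,1]$, one can use $O(\log^{5/2}|G|/\sqrt\eps)$ queries to find, with probability at least $5/6$, a set $C$ such that
\[
H\subseteq C\subseteq\{g\in G:\re\ip{\psi}{R(g)\psi}\ge1-\eps\}.
\]
\end{corollary}
\begin{proof}
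Take $C=C(D)$ for an $(\eps/8)$-filter $D$. Every $g\in C(D)$ has $\Delta(g)\le16\ip{\psi}{D\psi}\le2\eps$.
\end{proof}

\subsection{Finding the hidden subgroup}

Under a gap promise we can stop refining earlier and finish with sharp tests. For use in Section~\ref{sec:related}, we assume the promise only on a known subset of the group.

\begin{theorem}\label{thm:main}
Let $G$ be any finite group, let $R$ be any unitary representation of $G$, and let $A\subseteq G$ and $\eps\in(0,1]$ be given. Suppose that
\[
\re\ip{\psi}{R(g)\psi}\le1-\eps\qquad\text{for all }g\in A\setminus H .
\]
Then $A\cap H$ can be determined with probability at least $2/3$ using
\[
O\!\left(\min\left\{\frac{\log^{7/4}|G|}{\sqrt\eps},\ \frac{\log|G|}{\eps}\right\}\right)
\]
queries. In particular, with $A=G$, this many queries solve StateHSP under the promise \eqref{eq:promise}.
\end{theorem}
\begin{proof}
The hypothesis says that $\Delta(g)\ge2\eps$ on $A\setminus H$. Put $E_0=\min\{1,\eps n^{3/2}\}$ and
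\[
N_E=\left\lceil\frac{8E}{\eps}\,(n+20)\right\rceil .
\]
The algorithm has three steps.
\begin{enumerate}
\item If $E_0=1$, let $D=I$. Otherwise obtain $D$ from Theorem~\ref{thm:filter} with $E=E_0$.
\item For $E=E_0,E_0/2,E_0/4,\dots$, as long as $E\ge\eps/8$, use Lemma~\ref{lem:prepare} with parameter $E$ to request $N_E$ copies of $\sigma_D$. At the first success, measure the projections $P_{D,g}^{\otimes N_E}$ for $g\in A\cap C(D)$ one after another on these copies. Output the set of $g$ with outcome $1$, and stop.
\item If every request reports failure, output $A\cap C(D)$.
\end{enumerate}

\emph{Correctness.} The first step gives an $E_0$-filter with probability at least $5/6$. Call a reported failure at level $E$ misleading if $\ip{\psi}{D\psi}>E/2$. Number the levels $i=0,1,\dots$ starting from the smallest. At level $i$ we have $N_E\ge20\cdot2^i$, so a misleading failure occurs with probability at most $\sum_{i\ge0}e^{-5\cdot2^i}<0.01$. Assume that $D$ is an $E_0$-filter and that no failure is misleading. Then $D$ is an $E$-filter at each level $E$ that is reached.

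If the third step is reached, then $\ip{\psi}{D\psi}<\eps/8$. Every $g\in C(D)$ then has $\Delta(g)<2\eps$, so $A\cap C(D)=A\cap H$.

Suppose instead that the request at level $E$ succeeds. Let $x=\sigma_D^{\otimes N_E}$. For $g\in A\cap C(D)$, let $Q_g$ be the projection onto the wrong outcome of the test of $g$. By Lemma~\ref{lem:gap}, $Q_gx=0$ if $g\in H$, and otherwise
\[
\ip{x}{Q_gx}\le\exp\!\left(-\frac{\eps N_E}{8E}\right)\le\frac{e^{-20}}{|G|}.
\]
The probability that all outcomes are right is $\|\prod_g(I-Q_g)x\|^2$, with the factors applied in the order of measurement. By Lemma~\ref{lem:union} it is at least $1-4e^{-20}$. Since $H\subseteq C(D)$, the output is then $A\cap H$. The total probability of error is at most $\frac16+0.01+4e^{-20}<\frac13$.

\emph{Cost.} The second step makes at most $\sum_E32N_E/\sqrt E=O(n\sqrt{E_0}/\eps)$ queries. If $\eps n^{3/2}\ge1$, the first step is free and the total is $O(n/\eps)$. If $\eps n^{3/2}<1$, the total is
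\[
O\!\left(\frac{n^{5/2}}{\sqrt{E_0}}+\frac{n\sqrt{E_0}}{\eps}\right)=O\!\left(\frac{n^{7/4}}{\sqrt\eps}\right).
\]
In each case this is the smaller of the two stated bounds.
\end{proof}

\begin{remark}
The new bound improves on $O(\log|G|/\eps)$ as soon as $\eps\ll\log^{-3/2}|G|$. For the dihedral group of order $2p$, in any representation, it is $O(\log^{7/4}p/\sqrt\eps)$. For permutations of $q$ qubits it is $O((q\log q)^{7/4}/\sqrt\eps)$. The error probability can be reduced to $\delta$ by taking the majority of $O(\log(1/\delta))$ runs.
\end{remark}

\begin{remark}
The bound does not depend on $\dim\cH$. If $U$ prepares a purification of a mixed state $\rho$, we may apply the theorem to $R\otimes I$. It then finds $\{g:\operatorname{Tr}(R(g)\rho)=1\}$, provided that $\re\operatorname{Tr}(R(g)\rho)\le1-\eps$ for all other $g$.
\end{remark}

\section{Related Symmetry Learning Problems}\label{sec:related}

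\subsection{State isomorphism and symmetries up to phase}

A state is physically defined only up to phase, and groups such as the Clifford group modulo phases act only projectively. The next result allows for both.

\begin{corollary}\label{cor:iso}
Let $R$ be a projective unitary representation of a finite group $G$. Suppose that we can query preparation unitaries for unit vectors $\psi$ and $\varphi$, and their inverses. Suppose also that for each $g$ the number $|\ip{\varphi}{R(g)\psi}|$ is either $1$ or at most $1-\eps$. Then the set of $g$ for which it equals $1$ can be found with probability at least $2/3$ using $O(\log^{7/4}|G|/\sqrt\eps)$ queries.
\end{corollary}
\begin{proof}
We first make the standard normalization of phases. Write $R(g)R(h)=c(g,h)R(gh)$ and $u(g)=\prod_{k\in G}c(g,k)$. Multiplying the identity $c(g,h)c(gh,k)=c(g,hk)c(h,k)$ over $k$ gives $c(g,h)^{|G|}=u(g)u(h)/u(gh)$. After dividing each $R(g)$ by a $|G|$-th root of $u(g)$, we may assume that $c^{|G|}=1$. The operators $R(g)$ then generate a group $\widetilde G$ of order at most $|G|^2$.

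Let $F$ be the swap on $\cH\otimes\cH$. The operators $X\otimes Y$ with $X,Y\in\widetilde G$, together with $F$, generate a group $\Gamma$ of order at most $2|G|^4$. Its elements $Y_g=(R(g)^{-1}\otimes R(g))F$ satisfy
\[
\ip{\psi\otimes\varphi}{Y_g(\psi\otimes\varphi)}=|\ip{\varphi}{R(g)\psi}|^2 .
\]
Apply Theorem~\ref{thm:main} to $\Gamma$, the state $\psi\otimes\varphi$ and the set $A=\{Y_g:g\in G\}$.
\end{proof}

\begin{remark}
The case $\varphi=\psi$ finds the subgroup that fixes $\psi$ up to phase. This is the pure-state case of anyonic symmetry learning \cite{HS}, here for an arbitrary finite group.
\end{remark}

\subsection{Symmetries of unitaries and Hamiltonians}

Holt and Subramanian \cite{HS} reduce these problems to StateHSP by passing to the Choi state. With Theorem~\ref{thm:main}, that reduction gives Heisenberg scaling for every finite group.

\begin{corollary}\label{cor:dynamics}
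Let $R$ be a unitary representation of $G$ on $\C^d$, and let $0<\gamma\le1$. Let $X$ be an unknown operator such that, for every $g\in G$, the number
\[
d^{-1/2}\,\|R(g)XR(g)^*-X\|_F
\]
is either $0$ or at least $\gamma$. The subgroup on which it vanishes can be found with probability at least $2/3$ in each of the following cases.
\begin{enumerate}
\item $X$ is unitary, and we use $X$ and $X^{-1}$ a total of $O(\log^{7/4}|G|/\gamma)$ times.
\item $X$ is Hermitian with $\|X\|\le1$, and we evolve forwards and backwards under $X$ for total time $O(\log^{7/4}|G|/\gamma)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, one use of $X$ prepares $\psi=d^{-1/2}\sum_jX|j\rangle\otimes|j\rangle$. For the representation $R\otimes\overline R$ we have $\Delta(g)=d^{-1}\|R(g)XR(g)^*-X\|_F^2$. Apply Theorem~\ref{thm:main} with $\eps=\gamma^2/2$.

For the second case, let $X'=R(g)XR(g)^*$. If $(\lambda_j,u_j)$ and $(\lambda'_k,u'_k)$ are orthonormal eigensystems of $X$ and $X'$, then for every function $f$,
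\[
\|f(X)-f(X')\|_F^2=\sum_{j,k}|f(\lambda_j)-f(\lambda_k')|^2\,|\ip{u_j}{u'_k}|^2 .
\]
On $[-1,1]$ we have $|e^{-i\lambda}-e^{-i\lambda'}|\ge(\sin1)|\lambda-\lambda'|$. So $e^{-iX}$ has the same symmetries as $X$, with gap at least $\gamma\sin1$, and the first case applies.
\end{proof}

\section{Lower Bounds and Computational Aspects}\label{sec:limits}

\subsection{Dependence on the gap and on the group}

Liu et al.\ \cite{LCEB} prove that $\Omega(\log|G/H|/\sqrt\eps)$ queries are needed in the worst case over abelian instances. As a bound in terms of $|G|$ and $\eps$, Theorem~\ref{thm:main} is therefore optimal up to a factor $O(\log^{3/4}|G|)$. The usual hybrid argument \cite{BBBV} shows that no individual group admits a better dependence on $\eps$, and that copies never achieve the speedup.

\begin{proposition}
Every nontrivial finite group has a representation for which StateHSP with gap $\eps$ needs at least $1/(3\sqrt{2\eps})$ queries, and at least $1/(9\eps)$ copies if only copies are available.
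\end{proposition}
\begin{proof}
Let $G$ act trivially on a line spanned by $|0\rangle$ and by left multiplication on $\C[G]$, and take the direct sum. Let $\delta_1\in\C[G]$ be the basis vector of the identity. The state $|0\rangle$ satisfies \eqref{eq:promise} with $H=G$. The state $\sqrt{1-\eps}\,|0\rangle+\sqrt\eps\,\delta_1$ satisfies it with $H$ trivial. They are prepared by $I$ and by a plane rotation $U$ with $\|U-I\|\le\sqrt{2\eps}$. After $T$ queries the two final states have trace distance at most $T\sqrt{2\eps}$. For $N$ copies the trace distance is $\sqrt{1-(1-\eps)^N}\le\sqrt{N\eps}$. Success probability $2/3$ requires trace distance at least $1/3$.
\end{proof}

With copies, the sequential test needs only $O(\log(2|A|)/\eps)$ of them, whatever group the candidates generate. The quadratic speedup is different, because it depends on the candidates lying in a small group.

\begin{proposition}
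For every $k\ge2$ there is an instance of the problem in Theorem~\ref{thm:main} with $|A|=k$ and $\eps=2/k$ that needs at least $1/\eps$ queries. Hence no bound of the form $(\log|A|)^{O(1)}/\sqrt\eps$ is possible.
\end{proposition}
\begin{proof}
For $z\in\{0,1\}^k$ let $\psi_z=k^{-1/2}\sum_i|i,z_i\rangle$. A preparation unitary for $\psi_z$, or its inverse, can be implemented with one standard query to $z$. Let $A$ consist of the $k$ sign changes $I-2|i,1\rangle\langle i,1|$, which generate $\Z_2^k$. The $i$-th has expectation $1-2z_i/k$ in $\psi_z$. So $A\cap H$ determines $z$, and in particular its parity. Computing parity with bounded error takes at least $k/2$ queries \cite{BBCMW}.
\end{proof}

\subsection{Implementation}

The oracle is used only in Lemma~\ref{lem:prepare}, which needs no controlled queries. The other steps run through the elements of $G$, so the algorithm does not take time polynomial in $\log|G|$. The same is true of the algorithm of \cite{EHK}. A time-efficient version for all groups would solve the ordinary non-abelian hidden subgroup problem, which reduces to the case $\eps=1$ \cite{BGW,LCEB}.

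\section{Conclusion}\label{sec:conclusion}

We have shown that access to a preparation circuit and its inverse gives a quadratic speedup in the gap for StateHSP over every finite group, at a cost polylogarithmic in the order of the group. Partial averages take the place of the decreasing chain of subgroups used in the abelian case. They isolate a small component of the state that can be amplified once and then used to test all remaining candidates. The same bound follows for state isomorphism, for symmetries up to phase, and for symmetries of dynamics. Whether the exponent $7/4$ can be lowered to $1$ remains open.

\appendix
\section{Proof of Lemma~\ref{lem:screen}}\label{app:screen}

Put $\theta=\sqrt{\eta/(16k)}\le1$, and for real $z$ let
\[
f(z)=\frac1{1+e^{\theta(z-N/8)}} .
\]
For an operator $Y$ on one copy, write $Y_j$ for $Y$ acting on the $j$-th of the $N$ copies. Given a projection $P$, let $Z=\sum_j(I-P)_j$. Its eigenvalues lie in $\{0,\dots,N\}$. The procedure performs the two-outcome measurement with Kraus operators
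\[
K_1=\sqrt{f(Z)}\quad\text{(accept)},\qquad K_0=\sqrt{I-f(Z)}\quad\text{(reject)}.
\]
For the analysis, let $Q=I-\tau\tau^*$ and $\cN=\sum_jQ_j$. The operator $\cN\succeq0$ counts disturbed copies, and it annihilates the initial state $\tau^{\otimes N}$.

We first show that the expected disturbance from a measurement is at most proportional to its probability of acceptance.

\begin{lemma}\label{lem:damage}
For every projection $P$ and every vector $v$,
\[
\ip{K_0v}{\cN K_0v}+\ip{K_1v}{\cN K_1v}\le\ip{v}{\cN v}+\tfrac12\theta^2N\,\|K_1v\|^2 .
\]
\end{lemma}
\begin{proof}
Let $X=\sum_j((I-P)QP)_j$, so that $\|X\|\le N$. Then $\cN=\cN_0+X+X^*$, where $\cN_0$ commutes with $Z$, and $X$ raises the eigenvalue of $Z$ by one. Write $f(z)=\sin^2\alpha(z)$ with $\alpha(z)\in(0,\pi/2)$, and put
\[
\kappa(z)=1-\cos\bigl(\alpha(z+1)-\alpha(z)\bigr)\ge0 .
\]
Since $K_1=\sin\alpha(Z)$ and $K_0=\cos\alpha(Z)$, we have $K_0XK_0+K_1XK_1=X-X\kappa(Z)$. Therefore
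\begin{equation}\label{eq:change}
K_0\cN K_0+K_1\cN K_1-\cN=-X\kappa(Z)-\kappa(Z)X^* .
\end{equation}
From $f'=-\theta f(1-f)$ we get $|\alpha'|=\frac\theta2\sqrt{f(1-f)}$. As $f$ is decreasing, $|\alpha(z+1)-\alpha(z)|\le\frac\theta2\sqrt{f(z)}$, and so $\kappa(z)\le\theta^2f(z)/8$. Also $f(z-1)\le e^\theta f(z)$, so $\kappa(z-1)\le e\,\theta^2f(z)/8$. Using $X\kappa(Z)=\kappa(Z-I)^{1/2}X\kappa(Z)^{1/2}$, we obtain
\[
|\ip{v}{X\kappa(Z)v}|\le N\,\|\kappa(Z-I)^{1/2}v\|\,\|\kappa(Z)^{1/2}v\|\le\frac{\sqrt e}{8}\,\theta^2N\,\|K_1v\|^2 .
\]
The lemma follows from \eqref{eq:change}, because $\sqrt e/4<1/2$.
\end{proof}

Call an outcome \emph{wrong} if it rejects a $P$ with $P\tau=\tau$, or accepts a $P$ with $\ip{\tau}{P\tau}\le\frac12$. Apart from an exponentially small term, a wrong outcome leaves many copies disturbed.

\begin{lemma}\label{lem:wrong}
If $K$ is the Kraus operator of a wrong outcome, then for every vector $v$,
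\[
\|Kv\|^2\le\frac{16}N\ip{Kv}{\cN Kv}+16e^{-\theta N/16}\|v\|^2 .
\]
\end{lemma}
\begin{proof}
Suppose first that $P\tau=\tau$ and $K=K_0$. Then $I-P\preceq Q$, so $\cN\succeq Z$. For $z<N/16$ we have $1-f(z)\le e^{-\theta N/16}$. Hence
\[
\ip{Kv}{\cN Kv}\ge\ip{Kv}{ZKv}\ge\frac N{16}\left(\|Kv\|^2-e^{-\theta N/16}\|v\|^2\right).
\]

Suppose next that $\|P\tau\|^2\le\frac12$ and $K=K_1$. We have $P+\tau\tau^*=YY^*$ for the block row $Y=(P\ \ \tau)$. The diagonal blocks of $Y^*Y$ have norm at most $1$, and its off-diagonal blocks have norm $\|P\tau\|$. So $\|P+\tau\tau^*\|\le1+1/\sqrt2$, and
\[
(I-P)+Q\succeq\left(1-\tfrac1{\sqrt2}\right)I\succeq\tfrac14I .
\]
Summing over the copies gives $\cN\succeq\frac N4I-Z$. For $z\le3N/16$ we have $\frac N4-z\ge\frac N{16}$. For $3N/16<z\le N$ we have $\frac N4-z\ge\frac N{16}-N$ and $f(z)\le e^{-\theta N/16}$. Hence
\[
\ip{Kv}{\cN Kv}\ge\frac N{16}\|Kv\|^2-Ne^{-\theta N/16}\|v\|^2 .
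\]
In both cases the claim follows by rearranging.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:screen}]
By fixing any external randomness, we may assume that each projection is determined by the earlier answers. Consider the tree of sequences of answers, cut off immediately after the first wrong outcome. To a node $\omega$ attach the unnormalized vector $v_\omega$ obtained by applying the corresponding Kraus operators to $\tau^{\otimes N}$. The probability of reaching $\omega$ is $\|v_\omega\|^2$.

The sum of $\|v_\omega\|^2$ over internal nodes is the expected number of measurements, which is at most $M$. The sum of $\|K_1v_\omega\|^2$ over internal nodes, with $K_1$ the accepting operator at $\omega$, is the expected number of acceptances, which is at most $k$. Summing Lemma~\ref{lem:damage} over the internal nodes therefore gives
\[
\sum_{\omega\text{ a leaf}}\ip{v_\omega}{\cN v_\omega}\le\tfrac12\theta^2Nk .
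\]
Each internal node has at most one wrong child, and that child is a leaf. By Lemma~\ref{lem:wrong}, the probability that some outcome is wrong is at most
\[
8\theta^2k+16Me^{-\theta N/16}.
\]
The first term equals $\eta/2$. The second is at most $\eta/2$, because $N\ge(16/\theta)\ln(32M/\eta)$.
\end{proof}

\end{document}
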